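# A short proof of the minimax bounds for the density of a Lévy increment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Jalal and Mariucci determined, up to a logarithmic factor, the minimax $L^2$ risk for estimating the density of an increment of a Lévy process. Their pure-jump lower bound rests on local asymptotic normality of stable laws. We replace that argument by a comparison of two Poisson distributions. The new proof treats the Gaussian and pure-jump cases together and removes all the side conditions on the lower bound. A separate argument shows that the logarithmic factor in the upper bound is necessary.

## 1. Introduction

Let $X$ be a real Lévy process with triplet $(b,\sigma^2,\nu)$, and let $\Delta>0$. We observe the i.i.d. increments $Y_j=X_{j\Delta}-X_{(j-1)\Delta}$, $1\le j\le n$, and estimate their density $f$. Write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, $\mathcal Fg(u)=\int e^{iux}g(x)\,dx$, and $\phi=\mathcal Ff$. The minimax risk over a class $\mathcal C$ of densities is

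$$R_n(\mathcal C)=\inf_{\hat f}\sup_{f\in\mathcal C}\mathbb E\|\hat f-f\|^2 .$$

Following [1], we consider two classes. To each we attach an index $\alpha$ and a frequency scale $s$.

* **Gaussian class $\mathcal G_\sigma$**, for $\sigma>0$. The Gaussian coefficient is $\sigma^2$, and $b,\nu$ are arbitrary. Put $\alpha=2$ and $s=(\sigma^2\Delta)^{-1/2}$.

* **Pure-jump class $\mathcal J_{M,\alpha}$**, for $M>0$ and $0<\alpha<2$. Here $\sigma=0$, $b$ is arbitrary, and $\nu$ has a density $p$ with
$$\int_{-\eta}^{\eta}x^2p(x)\,dx\ge M\eta^{2-\alpha}\qquad(0<\eta\le1).\tag{A}$$
Put $s=\frac\pi2(M\Delta)^{-1/\alpha}$.

In both cases $f$ exists and lies in $L^2$, by (5) below. The spectral estimator with cutoff $m$ is

$$\hat f_m=\mathcal F^{-1}\big(\hat\phi\,\mathbf 1_{[-m,m]}\big),\qquad \hat\phi(u)=\frac1n\sum_{j=1}^ne^{iuY_j}.$$

**Theorem 1.** *Let $\mathcal C$ be $\mathcal G_\sigma$ or $\mathcal J_{M,\alpha}$. There are constants $c_\alpha,C_\alpha>0$, depending only on $\alpha$, such that the following hold for every $\Delta>0$.*

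*(a) For every $n\ge1$,*
$$R_n(\mathcal C)\ge c_\alpha\,\frac sn .$$

*(b) For every $n\ge2$, with $m=s(\log n)^{1/\alpha}$,*
$$\sup_{f\in\mathcal C}\mathbb E\|\hat f_m-f\|^2\le C_\alpha\,\frac{s(\log n)^{1/\alpha}}n .$$
*If $\mathcal C=\mathcal J_{M,\alpha}$ and $\log n<M\Delta$, the right side of (b) is to be multiplied by $e^{M\Delta}$.*

### Previous results

Theorem 1 contains the main result of Duval, Jalal and Mariucci [1, Theorems 2 and 3].

Their Theorem 2 is part (b), with the same cutoffs and an unspecified constant. Its Gaussian bound is printed with $\sigma^{-2}$, while its proof gives $\sigma^{-1}$, as here. The two forms are equivalent for fixed $\sigma$, and (a) shows that $\sigma^{-1}$ is the correct power.

Their Theorem 3 states that

$$R_n\Big(\bigcup_{\sigma>0}\mathcal G_\sigma\Big)\ge\frac{C}{n\sqrt\Delta},\qquad R_n(\mathcal J_{M,\alpha})\ge\frac{c(\alpha)}{n\Delta^{1/\alpha}} .$$

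The second bound is proved there under three conditions:

* $\Delta<e^{-4/(2-\alpha)}$;
* $n\log^2\Delta$ is large enough;
* $M\le M_\alpha$, for an explicit $M_\alpha$ depending only on $\alpha$.

Both bounds follow from (a). For the first, take $\sigma=1$. For the second, $M\le M_\alpha$ gives $s\ge M_\alpha^{-1/\alpha}\Delta^{-1/\alpha}$.

The difficult part of [1] is the pure-jump lower bound. Its proof reduces the problem, through several pages of estimates, to estimating the index of a stable law. It then invokes Masuda's local asymptotic normality theorem [9] and an adaptation of a local minimax theorem of Ibragimov and Has'minskii [6]. I know of no other proof. The companion paper [2] relies on the same argument.

Among related results, Boyd and Steele [4] showed that mean integrated squared error cannot in general decay faster than $1/n$. Kappus [7] gave upper bounds for the density of $X_1$ under irregular sampling. Kim [8] proved that the rate for normal location mixtures is $\sqrt{\log n}/n$. That class is larger than $\mathcal G_\sigma$, so her lower bound does not apply here.

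### What is new

The main contribution is the proof of Theorem 1(a) in Section 2. Both classes are closed under adding independent compound Poisson jumps, and we show that this fact alone forces

$$R_n(\mathcal C)\ge\frac{\|f\|^2}{4e^3n}\qquad\text{for every }f\in\mathcal C .$$

The proof uses Cauchy–Schwarz, Plancherel and dominated convergence. It needs no likelihood, Fisher information or Hellinger distance of a stable law, and no asymptotic statistical theory.

Section 3 gives the standard proof of (b). **Sections 2 and 3 are the whole proof of the main theorem.**

The authors of [1] suggest, but do not prove, that the logarithm in (b) is optimal. Section 4 proves this. It is not needed for Theorem 1.

**Theorem 2.** *For both classes and all $n\ge2$ and $\Delta>0$,*
$$R_n(\mathcal C)\ge c'_\alpha\,\frac{s(\log n)^{1/\alpha}}n ,$$
*where $c'_\alpha>0$ depends only on $\alpha$.*

An appendix gives a brief proof of the oracle inequality for the adaptive estimator of [1].

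## 2. The lower bound

The idea is to add a Poisson($\lambda$) number of very large jumps to each observation. The observations that receive a jump are spread so thinly that their density is negligible in $L^2$. The new density is therefore close to $e^{-\lambda}f$. But $\lambda$ cannot be estimated to better than order $n^{-1/2}$, even by someone who sees the jump counts.

**Adding jumps.** Let $Z$ have density $f\in\mathcal C$. Add to $Z$ an independent sum of a Poisson($\lambda$) number of i.i.d. jumps with density $q$. The result has characteristic function

$$\phi\,\exp\big(\lambda(\mathcal Fq-1)\big).\tag{1}$$

Its density again belongs to $\mathcal C$. Indeed, the operation adds $(\lambda/\Delta)q(x)\,dx$ to $\nu$. This leaves $\sigma$ unchanged and can only increase the left side of (A), and the drift is unrestricted.

**Two points.** We use Le Cam's two-point method (see [12, Chapter 2]) in the following form. Let $p_0,p_1$ be probability densities on a measure space on which the estimator $\hat f$ is defined. For $f_0,f_1\in L^2$, put $r_i=\int\|\hat f-f_i\|^2p_i$, and let $\rho=\int\sqrt{p_0p_1}$. The triangle inequality and Cauchy–Schwarz give

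$$\rho\,\|f_0-f_1\|\le\int\big(\|\hat f-f_0\|+\|\hat f-f_1\|\big)\sqrt{p_0p_1}\le\sqrt{r_0}+\sqrt{r_1}.\tag{2}$$

**Lemma.** *Let $\mathcal C\subset L^2$ be any class of densities closed under the operation (1). Then $R_n(\mathcal C)\ge\|f\|^2/(4e^3n)$ for all $f\in\mathcal C$ and $n\ge1$.*

*Proof.* Fix $t>0$, and put $\lambda_0=1$ and $\lambda_1=(1-n^{-1/2})^2$. Under hypothesis $i\in\{0,1\}$, let

$$Y_j=Z_j+t\sqrt{N_j}\,G_j,\qquad Z_j\sim f,\quad G_j\sim\mathcal N(0,1),\quad N_j\sim\mathrm{Poisson}(\lambda_i),$$

with all variables independent. This is the operation (1) with $\mathcal N(0,t^2)$ jumps. So the density $f_i$ of $Y_j$ lies in $\mathcal C$, and

$$\mathcal Ff_i(u)=\phi(u)\exp\big(\lambda_i(e^{-t^2u^2/2}-1)\big).$$

Regard any estimator as a function of $(Z_j,G_j,N_j)_{j\le n}$, and apply (2) to the two laws of this vector. Only the law of the counts depends on $i$, so

$$\rho=\Big(\sum_{k\ge0}e^{-(\lambda_0+\lambda_1)/2}\frac{(\lambda_0\lambda_1)^{k/2}}{k!}\Big)^n=e^{-n(\sqrt{\lambda_0}-\sqrt{\lambda_1})^2/2}=e^{-1/2}.$$

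Hence $R_n(\mathcal C)\ge\|f_0-f_1\|^2/(4e)$ for every $t$.

Now let $t\to\infty$. Then $\mathcal Ff_i(u)\to e^{-\lambda_i}\phi(u)$ for $u\ne0$, and $|\mathcal Ff_i|\le|\phi|$. By Plancherel and dominated convergence,

$$\|f_0-f_1\|\longrightarrow(e^{-\lambda_1}-e^{-1})\|f\|\ \ge\ \frac{1-\lambda_1}{e}\|f\|\ \ge\ \frac{\|f\|}{e\sqrt n}.\qquad\square$$

**Proof of Theorem 1(a).** Each class contains a density $f$ with

$$\phi(u)=\exp(-\gamma|u/s|^\alpha),\tag{3}$$

where $\gamma\in(0,\infty)$ depends only on $\alpha$.

In $\mathcal G_\sigma$, take $\mathcal N(0,\sigma^2\Delta)$, so that $\gamma=\frac12$. In $\mathcal J_{M,\alpha}$, take $b=0$ and $p(x)=\frac12(2-\alpha)M|x|^{-1-\alpha}$, which satisfies (A) with equality. The Lévy–Khintchine formula and the substitution $y=|u|x$ give

$$-\log\phi(u)=M\Delta|u|^\alpha\,(2-\alpha)\int_0^\infty\frac{1-\cos y}{y^{1+\alpha}}\,dy,$$

which has the form (3).

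By Plancherel, $\|f\|^2=\frac s{2\pi}\int e^{-2\gamma|v|^\alpha}dv$. The Lemma finishes the proof. $\square$

**Remarks.**

1. Very large jumps are only a convenience. For $f$ as in (3), the fixed choice $t=1/s$ gives
$$|\mathcal Ff_1(u)-\mathcal Ff_0(u)|\ge e^{-1}n^{-1/2}\phi(u)\big(1-e^{-u^2/(2s^2)}\big),$$
which yields (a) with another constant.

2. Like the proof in [1], we used $\nu=0$ in the Gaussian case. If one requires $\nu(\mathbb R)=\infty$, apply the Lemma with any infinite $\nu$ such that $\int x^2\,d\nu\le\sigma^2$. Then $|\phi(u)|^2\ge e^{-2|u/s|^2}$ by (4) below, and (a) follows as before.

3. The proof in [1] passes through a lower bound over a one-parameter stable family. We bypass that intermediate statement and make no claim about that subfamily.

## 3. The upper bound

This is the usual bias–variance calculation, as in [1]. The decay estimate is classical; compare Picard [11].

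**Proof of Theorem 1(b).** The Lévy–Khintchine formula gives

$$|\phi(u)|^2=\exp\Big(-\Delta\sigma^2u^2-\Delta\int4\sin^2(ux/2)\,\nu(dx)\Big).\tag{4}$$

We claim that

$$|\phi(u)|^2\le e^{-|u/s|^\alpha}\tag{5}$$

for all $u$ in the Gaussian case, and for $|u|\ge\pi/2$ in the pure-jump case.

The Gaussian case is immediate. In the pure-jump case, put $\eta=\pi/(2|u|)\le1$. Since $|\sin y|\ge2|y|/\pi$ for $|y|\le\pi/2$, we have $4\sin^2(ux/2)\ge x^2/\eta^2$ for $|x|\le\eta$. By (A), the exponent in (4) is then at most $-M\Delta\eta^{-\alpha}=-|u/s|^\alpha$.

For $|u|<\pi/2$ we have $|u/s|^\alpha\le M\Delta$, so (5) holds there with an extra factor $e^{M\Delta}$. We use (5) only for $|u|\ge m$. The extra factor is therefore needed only if $m<\pi/2$, that is, if $\log n<M\Delta$.

Finally, $\mathbb E|\hat\phi(u)-\phi(u)|^2=(1-|\phi(u)|^2)/n\le1/n$. Plancherel, (5) and the substitution $u=mv$ give, for $n\ge2$,

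$$\mathbb E\|\hat f_m-f\|^2\le\frac m{\pi n}+\frac m\pi\int_1^\infty n^{-v^\alpha}dv\le\frac m{\pi n}\Big(1+\int_1^\infty2^{1-v^\alpha}dv\Big).\qquad\square$$

This completes the proof of the main theorem.

## 4. The logarithm is necessary

We now vary the jump density $q$ in (1) instead of the intensity. The argument uses Assouad's hypercube method [12, Chapter 2]. Oscillating perturbations of a heavy-tailed density, controlled through Plancherel's identity, are familiar from deconvolution (Fan [5]). Neumann and Reiß [10] used oscillating perturbations for lower bounds on estimating Lévy measures.

In this section, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\alpha$.

**Proof of Theorem 2.** By Theorem 1(a), we may assume that $n$ exceeds any given threshold depending only on $\alpha$.

*Step 1: scaling.* Let $g_\tau$ be the density with characteristic function $e^{-|u/\tau|^\alpha}$. Let $\mathcal H_\tau$ be the set of densities obtained from $g_\tau$ by the operation (1).

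Dividing the observations by $\tau$ maps $\mathcal H_1$ onto $\mathcal H_\tau$ and multiplies squared $L^2$ distances by $\tau$. So $R_n(\mathcal H_\tau)/\tau$ does not depend on $\tau$. By (3), $\mathcal C$ contains $\mathcal H_\tau$ for $\tau=\gamma^{-1/\alpha}s$. It thus suffices to prove $R_n(\mathcal H_\tau)\gtrsim\tau(\log n)^{1/\alpha}/n$ for one convenient $\tau$.

Choose

$$K=\lfloor n^{1/5}\rfloor,\qquad L=2K+1,\qquad\tau=L\big(\tfrac14\log n\big)^{-1/\alpha}.$$

The goal becomes $R_n(\mathcal H_\tau)\gtrsim K/n$.

Write $\phi(u)=\mathcal Fg_\tau(u)=n^{-|u/L|^\alpha/4}$. For large $n$ and $1\le|u|\le L$,

$$\phi(u)\ge n^{-1/4},\qquad|(\log\phi)'(u)|\le L^{-\min(\alpha,1)}\log n\le1.\tag{6}$$

For large $n$ we also have $Kn^{-1/4}\le\frac1{10}$, and $\int_{-1}^1g_\tau\ge\frac12$ because $\tau\to\infty$.

*Step 2: the hypotheses.* Consider the Cauchy and Fejér densities

$$w(x)=\frac1{\pi(1+x^2)},\qquad V(x)=\frac{1-\cos x}{\pi x^2}.$$

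Their Fourier transforms are $e^{-|u|}$ and $(1-|u|)_+$. Also $V\le\frac52w$, since $1-\cos x\le\min(2,x^2/2)$.

For $1\le k\le K$, put $a_k=n^{-1/2}/\phi(2k)$, so that $a_k\le n^{-1/4}$. For $\theta\in\{0,1\}^K$, define

$$q_\theta(x)=w(x)+2V(x)\sum_{k=1}^K\theta_ka_k\cos(2kx).$$

Since $\sum_k a_k\le\frac1{10}$, we have $q_\theta\ge w/2$. Moreover,

$$\mathcal Fq_\theta(u)=e^{-|u|}+\sum_k\theta_ka_kT_k(u),\qquad T_k(u)=\big(1-\big||u|-2k\big|\big)_+.$$

The function $T_k$ vanishes outside $B_k=\{u:2k-1<|u|<2k+1\}$, and these bands are disjoint. In particular $\mathcal Fq_\theta(0)=1$, so $q_\theta$ is a probability density.

Let $f_\theta\in\mathcal H_\tau$ be given by (1) with $\lambda=1$ and $q=q_\theta$. Keep only the event of exactly one jump, and use $w(x-y)\ge w(x)/3$ for $|y|\le1$. This gives

$$f_\theta\ge e^{-1}g_\tau*q_\theta\ge\frac w{12e}.\tag{7}$$

*Step 3: neighbouring hypotheses.* Suppose $\theta$ and $\theta'$ differ only in coordinate $k$, with $\theta_k=1$. Put $h=f_\theta-f_{\theta'}$. Since the bands are disjoint,

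$$D:=\mathcal Fh=\psi\,(e^{a_kT_k}-1),\qquad\text{where }\psi(u)=\phi(u)\exp(e^{-|u|}-1).$$

On $B_k$, (6) gives $\phi\asymp\phi(2k)$, hence $a_k\psi\asymp n^{-1/2}$. It also gives $|\psi'|\le2\psi$ there. Since $a_k\le1$, the function $D$ is Lipschitz and satisfies

$$D\asymp n^{-1/2}T_k,\qquad|D'|\lesssim n^{-1/2}\mathbf 1_{B_k}\quad\text{a.e.}\tag{8}$$

By (7), Plancherel and (8),

$$2-2\int\sqrt{f_\theta f_{\theta'}}\le\int\frac{h^2}{f_\theta}\lesssim\int(1+x^2)h(x)^2\,dx=\frac{\|D\|^2+\|D'\|^2}{2\pi}\lesssim\frac1n.$$

So for large $n$ the two laws of the sample satisfy $\rho=\big(\int\sqrt{f_\theta f_{\theta'}}\big)^n\gtrsim1$.

*Step 4: summing over bands.* Define seminorms by $\|g\|_k^2=\frac1{2\pi}\int_{B_k}|\mathcal Fg|^2$, so that $\sum_k\|g\|_k^2\le\|g\|^2$. By (8), $\|h\|_k^2\gtrsim1/n$. The proof of (2) applies to any seminorm, and therefore every estimator satisfies

$$\mathbb E_\theta\|\hat f-f_\theta\|_k^2+\mathbb E_{\theta'}\|\hat f-f_{\theta'}\|_k^2\gtrsim\frac1n.$$

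For each $k$, the cube splits into $2^{K-1}$ such pairs. Hence

$$\max_\theta\mathbb E_\theta\|\hat f-f_\theta\|^2\ge\sum_{k=1}^K2^{-K}\sum_\theta\mathbb E_\theta\|\hat f-f_\theta\|_k^2\gtrsim\frac Kn.\qquad\square$$

Theorems 1(b) and 2 together give the exact orders for all $n\ge2$:

$$R_n(\mathcal G_\sigma)\asymp\frac{\sqrt{\log n}}{n\sigma\sqrt\Delta},\qquad R_n(\mathcal J_{M,\alpha})\asymp\frac1n\Big(\frac{\log n}{M\Delta}\Big)^{1/\alpha},$$

the second whenever $M\Delta\le\log n$.

## Appendix. The adaptive estimator

For completeness we also recover [1, Theorem 4]. The estimator and the method are due to Ammous, Dedecker and Duval [3]; we only shorten the calculation.

Let $\kappa>0$, and define

$$\delta=\frac{1+\kappa\sqrt{\log n}}{\sqrt n},\qquad\tilde\phi=\hat\phi\,\mathbf 1_{\{|\hat\phi|\ge\delta\}}\mathbf 1_{[-n,n]},\qquad\tilde f=\mathcal F^{-1}\tilde\phi.$$

Write $B(m)=\frac1{2\pi}\int_{|u|>m}|\phi|^2$ for the squared bias.

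**Proposition.** *For every density $f\in L^2$ and every $0<m\le n$,*

$$\mathbb E\|\tilde f-f\|^2\le2B(m)+\frac m{\pi n}\big(2+\kappa\sqrt{\log n}\big)^2+\frac{16}\pi n^{1-\kappa^2/4}.$$

*Proof.* Put $\xi=\hat\phi-\phi$, so that $|\xi|\le2$ and $\mathbb E|\xi|^2\le1/n$.

For $|u|\le m$, we have $|\tilde\phi-\phi|\le|\xi|+\delta$. Hence $\mathbb E|\tilde\phi-\phi|^2\le(n^{-1/2}+\delta)^2$.

For $m<|u|\le n$, we have $|\tilde\phi-\phi|^2\le|\phi|^2+|\xi|^2\mathbf 1_{\{|\hat\phi|\ge\delta\}}$. If $|\phi|\ge n^{-1/2}$, the last term has mean at most $|\phi|^2$. Otherwise its mean is at most

$$4\,\mathbb P\Big(|\xi|\ge\kappa\sqrt{(\log n)/n}\Big)\le16\,n^{-\kappa^2/4}.$$

Here we applied Hoeffding's inequality to the real and imaginary parts: an average of $n$ independent $[-1,1]$-valued variables deviates from its mean by at least $y$ with probability at most $2e^{-ny^2/2}$.

For $|u|>n$, the squared error is $|\phi|^2$. Integrate over $u$ and apply Plancherel. $\square$

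Each term is at most the corresponding term of the bound in [1, Theorem 4], which is

$$9B(m)+\frac m{\pi n}\Big(5+\big(1+(\kappa+2)\sqrt{\log n}\big)^2\Big)+64\,n^{1-\kappa^2/4}.$$

For the middle term, use $2\sqrt{\log n}\ge1$ when $n\ge2$; the case $n=1$ is immediate.
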